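# Two-sided bounds on the quantum specific heat of liquids and glasses and on its jump at the glass transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** First-principles calculations of the specific-heat jump $\Delta C_p$ move the nuclei classically and add quantum statistics afterwards through a phonon formula. This step has an uncontrolled error of order $\hbar^2$. The first part of this paper replaces it by two classical effective potentials that enclose the exact quantum one at every configuration. The upper potential is that of Feynman and Kleinert. The lower potential is the main result. It holds at any temperature and anharmonicity, is exact for harmonic forces, and has optimal exponents. For smooth forces the two potentials differ by $O(\hbar^6)$ per atom, whereas the classical and finite-bead lower bounds already miss at order $\hbar^2$. At moderate frequencies the lower bound is a classical system of three replicas, in which its own error bar can be measured. This gives rigorous upper and lower limits on the isobaric specific heats of a liquid and a glass, averaged over temperature windows, and hence on $\Delta C_p$. The second part tests the bounds on solvable models and identifies the term that the phonon formula omits. No simulation is reported.

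## I. INTRODUCTION

A liquid that freezes into a glass loses part of its specific heat, and the loss $\Delta C_p=C_p^{(l)}-C_p^{(g)}$ is a basic test for any microscopic theory of the transition. Shirai, Watanabe, and Momida (SWM) calculated it from total energies in adiabatic first-principles molecular dynamics (MD) [1]. For glycerol they obtained $0.67R$ per mole of atoms, against the measured $0.70R$, and attributed most of it to the structural energy. Their method has been applied to silica [2] and reviewed [3]. Machine-learned potentials now allow classical calculations of the step in much larger cells [4].

Three difficulties remain. First, nuclei are not classical. SWM insert the classical vibrational spectrum into the harmonic formula for the specific heat, in the manner of Berens *et al.* [5]. This neglects the effect of zero-point motion on which structures the liquid visits. Path-integral MD [6] and its coarse-grained versions [7] include the effect, but their accuracy is judged by convergence tests.

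Second, an error bar requires bounds on both sides, and the known bounds are of unequal quality [8]. The upper bound on the free energy due to Giachetti and Tognetti [9] and Feynman and Kleinert [10] is exact for harmonic forces and correct through order $\hbar^4$. The standard lower bounds are the classical free energy and its primitive $P$-bead refinements [11]. They miss a term of order $\hbar^2/P^2$, even for a harmonic oscillator. The two-sided Bogoliubov inequality [12] needs an average in the exact quantum state.

Third, a glass occupies only part of configuration space. A bound on the total partition function does not bound its free energy.

All three difficulties are met by a lower bound that holds configuration by configuration and is accurate to the same order as the Feynman–Kleinert bound. To my knowledge no such bound has been given. The tool is a known one, the Gaussian Brascamp–Lieb inequality [13,14]. Its forms for stationary processes go back to Klein, Landau, and Shucker [15], and related hypercontractive estimates have long been used to bound ground-state energies [16]. Here it is applied to the fluctuations of a path about its centroid, with a harmonic reference that follows the centroid.

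The method is derived in Sec. II. Solvable tests and the comparison with the SWM method are given in Sec. III.

## II. CALCULATION METHOD OF SPECIFIC HEAT

### A. Free energy of the liquid and glass states

Consider $N$ atoms with $d=3N$ mass-weighted coordinates $q$ and Born–Oppenheimer energy $E(q)$. We assume only that $E$ is bounded below and has finite Gaussian averages. Nuclear Coulomb repulsion is thus allowed. Exchange of nuclei and paths that wind around the periodic cell are omitted. Put

$$\phi=\beta E,\qquad \lambda=\beta\hbar^2,\qquad \nu_n=(2\pi n)^2/\lambda ,$$

where $\beta=1/k_BT$.

A closed imaginary-time path is written as $x+u(\tau)$, with centroid $x$, $0\le\tau\le1$, and $u=\sum_{n\ne0}u_ne^{2\pi in\tau}$. For free particles $u$ is Gaussian, and each component of $u_n$ has variance $1/\nu_n$. With $\langle\cdot\rangle_0$ denoting this average, the exact centroid potential $w$, in units of $k_BT$, is

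$$e^{-w(x)}=\Big\langle \exp\Big[-\int_0^1\phi(x+u(\tau))\,d\tau\Big]\Big\rangle_0 . \tag{1}$$

At pressure $p$ the Gibbs energy is given by

$$e^{-\beta G}=(2\pi\lambda)^{-d/2}\int dV\,e^{-\beta pV}\int_B dx\;e^{-w(x)} . \tag{2}$$

The set $B$ specifies the state. It scales with the cell and does not depend on $T$. For the liquid it contains all noncrystalline configurations. For a glass sample it is the basin in which the centroids are trapped. Constraining centroids is the usual way to define a restricted quantum free energy [17], and it parallels the use of mean atomic positions as state variables in Ref. [1]. Since $V$ is integrated over, no measured expansivity or compressibility is needed.

### B. Bounds on the centroid potential

#### 1. Construction

At each $x$ choose any vector $b$ and any symmetric matrix $K$ with eigenvalues $k_i=\beta\Omega_i^2>-\nu_1$. Imaginary frequencies $\Omega_i$ are permitted. We work in the eigenbasis of $K$. With $z_i=\beta\hbar\Omega_i/2$, define

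$$\sigma_i^2=\sum_{n\neq0}\frac1{\nu_n+k_i}=\frac{z_i\coth z_i-1}{k_i},\qquad \theta_i=\frac1{(\nu_1+k_i)\,\sigma_i^2}, \tag{3}$$

$$w_0=\sum_i\ln\frac{\sinh z_i}{z_i},\qquad f(v)=\phi(x+v)-b\cdot v-\tfrac12v\cdot Kv . \tag{4}$$

Let the $v_i$ be independent centered Gaussians of variances $\sigma_i^2$. The average over $v_i$ is $\langle\cdot\rangle_i$, and that over all of them is $\langle\cdot\rangle$. Define the exponential average

$$\mathcal S_ih=-\frac1{\theta_i}\ln\big\langle e^{-\theta_ih}\big\rangle_i . \tag{5}$$

The main result is the following. *At every $x$, $V$, and $T$,*

$$w_-\equiv w_0+\mathcal S_1\cdots\mathcal S_d f\;\le\; w\;\le\; w_0+\langle f\rangle\equiv w_+ . \tag{6}$$

*Both bounds are finite. For a stable harmonic potential they coincide when $K$ and $b$ are the Hessian and gradient of $\phi$. No exponent $\theta_i$ can be lowered without the left inequality failing for some potential.*

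The right inequality is that of Refs. [9,10].

#### 2. Derivation

*a. Change of reference.* The linear term in $f$ drops out of the action because $\int u\,d\tau=0$. Absorb the quadratic term into the Gaussian measure. This changes the mode variances to $1/(\nu_n+k_i)$ and produces the factor $\prod_{i,\,n\ge1}(1+k_i/\nu_n)^{-1}=e^{-w_0}$. Hence

$$e^{-w}=e^{-w_0}\Big\langle\exp\Big[-\int_0^1 f(u(\tau))\,d\tau\Big]\Big\rangle_K . \tag{7}$$

In the new measure the components $u_i$ are independent, and $u(\tau)$ is distributed as $v$. Jensen's inequality gives $w\le w_+$.

*b. One component.* Drop the index $i$. The covariance $c(\tau-\tau')$ of $u$ has $c(0)=\sigma^2$, and its largest Fourier coefficient is $1/(\nu_1+k)=\theta\sigma^2$. We show that for any bounded measurable $h(\tau,v)$,

$$\Big\langle\exp\Big[-\int h(\tau,u(\tau))\,d\tau\Big]\Big\rangle_K\le\exp\Big[-\int\mathcal Sh(\tau,\cdot)\,d\tau\Big]. \tag{8}$$

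This is the continuum form of Theorem 1(i) of Ref. [14]. The standard heat-flow proof is included for completeness.

Suppose first that $h$ has bounded derivatives in $v$. For $0\le s\le1$ and a standard Gaussian $\xi$, let

$$\psi_s(\tau,v)=-\theta^{-1}\ln\big\langle e^{-\theta h(\tau,\,v+\sqrt{1-s}\,\sigma\xi)}\big\rangle_\xi .$$

The heat equation gives $\partial_s\psi=\frac12\sigma^2(\theta\psi'^2-\psi'')$, where primes denote derivatives in $v$. Put

$$I_s=\int\psi_s(\tau,\sqrt s\,u(\tau))\,d\tau,\qquad J(s)=\langle e^{-I_s}\rangle_K .$$

Then $J(1)$ and $J(0)$ are the left and right sides of Eq. (8). Differentiate $J$ and integrate by parts in the Gaussian measure. The terms in $\psi''$ cancel, leaving

$$\frac{dJ}{ds}=\frac12\Big\langle e^{-I_s}\Big[\iint c(\tau-\tau')\psi'(\tau)\psi'(\tau')\,d\tau d\tau'-\theta\sigma^2\!\int\psi'(\tau)^2d\tau\Big]\Big\rangle_K . \tag{9}$$

The square bracket is nonpositive by Parseval's identity, so $J(1)\le J(0)$. For bounded measurable $h$, smooth it in $v$ and pass to the limit by dominated convergence. This is legitimate because $u(\tau)$ has a density.

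*c. All components.* For bounded $f$, apply Eq. (8) to $u_d$ with the other paths fixed. These paths supply the explicit dependence on $\tau$. Repeating the step for $u_{d-1},\dots,u_1$ bounds the average in Eq. (7) by $\exp(-\mathcal S_1\cdots\mathcal S_df)$.

For general $f$, put $f_L=\max(f,-L)$. The average in Eq. (7) for $f_L$ is at most that for the bounded function $\min(f_L,L')$. Letting $L'\to\infty$ in the resulting bound, by dominated convergence in each $\mathcal S_i$, proves the inequality for $f_L$. Each $\mathcal S_i$ preserves order and $f_L\ge f$, so the average for $f_L$ is at most $\exp(-\mathcal S_1\cdots\mathcal S_df)$. Monotone convergence as $L\to\infty$ gives $w\ge w_-$.

*d. Finiteness and the harmonic case.* We have $f\ge\inf\phi-\sum_i(b_iv_i+\frac12k_iv_i^2)$. The Gaussian integral that defines $\mathcal S_i$ of the $i$th term converges if $\theta_i\sigma_i^2k_i<1$. By Eq. (3) this product equals $k_i/(\nu_1+k_i)$, which is always below one. Thus $w_->-\infty$ however stiff the modes are. For a harmonic potential with the stated $K$ and $b$, the function $f$ is constant and $w_-=w_+$.

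*e. Optimality.* Take $d=1$, $x=b=0$, and $\phi=k'q^2/2$. The exact value $w=\sum_{n\ge1}\ln(1+k'/\nu_n)$ tends to $-\infty$ as $k'\downarrow-\nu_1$. With an exponent $\theta'$ in place of $\theta$, the proposed bound would be

$$w_0+\frac1{2\theta'}\ln\big[1+\theta'\sigma^2(k'-k)\big].$$

If $\theta'<\theta$, this stays finite in the same limit and therefore exceeds $w$ for some $k'$. The violation survives when $\phi$ is cut off below at a sufficiently low level, by monotone convergence. Separable potentials extend the example to any $d$.

#### 3. Width of the bracket

For this subsection only, suppose that

$$\nabla^2E\ge-\omega_u^2,\qquad \|\nabla^2E(q)-\nabla^2E(q')\|_F\le t\,|q-q'|,\qquad \eta\equiv\Big(\frac{\beta\hbar\omega_u}{2\pi}\Big)^2<1 , \tag{10}$$

where $\nabla^2E$ is the Hessian and $\|\cdot\|_F$ is the Frobenius norm. No limit is placed on the stable frequencies. Choose $K=\nabla^2\phi(x)$ and $b=\langle\nabla\phi(x+v)\rangle$. *Then, at every $x$,*

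$$w_+-w_-\le N\varepsilon,\qquad \varepsilon=\frac{\beta^5\hbar^6\,t^2}{384\pi^2(1-\eta)^3}. \tag{11}$$

To derive this, let $\gamma$ be the law of $v_i$ and let $\mu\propto e^{-\theta_ih}\gamma$. By the definition of the relative entropy $D$,

$$\mathcal S_ih=\int h\,d\mu+\theta_i^{-1}D(\mu\|\gamma). \tag{12}$$

Talagrand's inequality [18] states that $\mu$ and $\gamma$ can be coupled with mean-square displacement at most $2\sigma_i^2D(\mu\|\gamma)$. Since $1/(\theta_i\sigma_i^2)=\nu_1+k_i$, it follows that

$$\mathcal S_ih\ge\Big\langle\inf_a\big[h(v_i+a)+\tfrac12(\nu_1+k_i)a^2\big]\Big\rangle_i .$$

Iterate this over $i$, using the fact that an infimum of averages is at least the average of the infima. The result is

$$\mathcal S_1\cdots\mathcal S_df\ge\Big\langle\inf_a\big[f(v+a)+\tfrac12a\cdot(\nu_1+K)a\big]\Big\rangle .$$

Put $\kappa=\beta\omega_u^2=\eta\nu_1$ and $r=\nabla f(v)$. Because $\nabla^2f\ge-\kappa-K$, the last square bracket is at least $f(v)+r\cdot a+\frac12(\nu_1-\kappa)|a|^2$. Minimizing over $a$ gives

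$$w_+-w_-\le\frac{\langle|r|^2\rangle}{2(\nu_1-\kappa)} . \tag{13}$$

Next, $\nu_n+k_i\ge(1-\eta)\nu_n$, so that $\sigma_i^2\le\sigma_*^2\equiv\lambda/[12(1-\eta)]$. The choice of $b$ makes $\langle r\rangle=0$. The Gaussian Poincaré inequality and Eq. (10) then give

$$\langle|r|^2\rangle\le\sigma_*^2\,\big\langle\|\nabla^2\phi(x+v)-K\|_F^2\big\rangle\le d\,\beta^2t^2\sigma_*^4 .$$

Inserting this in Eq. (13), with $d=3N$, proves Eq. (11).

The width per atom is independent of system size whenever $\omega_u$ and $t$ are. This is the case for finite-range forces with bounded coordination and bounded derivatives. It is not the case for singular cores or unlimited crowding of atoms. There Eq. (6) still holds, and the width is measured as described next.

### C. Implementation by classical simulations

Replacing $w$ by $w_\pm$ in Eq. (2) defines $G_\pm$. Because Eq. (6) holds pointwise, $G_-\le G\le G_+$ for every choice of $B$. We write $\Gamma=G_+-G_-$.

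#### 1. Three replicas

With $y=z^2/\pi^2$, Eq. (3) reads

$$\frac1\theta=2\sum_{n\ge1}\frac{1+y}{n^2+y}. \tag{14}$$

This increases with $y$. It equals $\pi^2/3$ at $y=0$, and it equals $3$ at $y=-1/4$, where the sum telescopes. By Hölder's inequality, raising an exponent lowers $\mathcal S_i$ and so preserves the bound. If $K$ is chosen with all $y_i\ge-1/4$, we may therefore set every exponent to $1/3$. The nested averages then merge, and the lower potential becomes

$$e^{-w_-}=e^{-w_0}\Big\langle\exp\Big[-\tfrac13\sum_{j=1}^3f(v^{(j)})\Big]\Big\rangle , \tag{15}$$

with three independent copies $v^{(j)}$. *The lower bound is thus the free energy of a classical system of three replicas tied to a common center.*

This form is finite when $z_i\coth z_i<4$ for all stable modes, that is, up to $\beta\hbar\Omega\approx8$. Equation (13) holds for it with $\nu_1$ replaced by $\min_i(3/\sigma_i^2-k_i)$, provided this exceeds $\kappa$. For bounded Hessians that quantity behaves as $36/\lambda$ at small $\hbar$, so the width remains $O(\hbar^6)$. Both $K$ and $b$ may be taken from an inexpensive model. A poor choice widens the bracket but cannot invalidate it.

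Let $\langle\!\langle\cdot\rangle\!\rangle$ denote the average in the replica system. Jensen's inequality gives

$$\beta\Gamma=-\ln\langle\!\langle e^{-(w_+-w_-)}\rangle\!\rangle\le\langle\!\langle w_+-w_-\rangle\!\rangle .$$

By Eq. (12), $w_--w_0$ is at least the mean of $f$ over a replica at fixed $x$. Hence

$$\beta\Gamma\le\big\langle\!\big\langle\,\langle f\rangle-f(v^{(1)})\,\big\rangle\!\big\rangle . \tag{16}$$

The right side needs only one extra energy evaluation per sample, at a freshly drawn Gaussian $v$.

#### 2. Stiff vibrations

When very stiff bonds are present, the bracket can be narrowed by treating the modes $|n|\le M$ explicitly, as in partial averaging [19]. Let $X(\tau)$ be the centroid plus these modes, and put $m=M+1$. Given $X$, choose a constant matrix $K>-\nu_m$ and a trigonometric polynomial $b(\tau)$ of degree at most $M$. Put

$$f_\tau(v)=\phi(X(\tau)+v)-b(\tau)\cdot v-\tfrac12v\cdot Kv .$$

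Restrict the mode sums defining $\sigma_i^2$ and $w_0$ to $|n|>M$, and replace $\nu_1$ by $\nu_m$. The term in $b$ again drops out, by orthogonality. Since Eq. (8) allows explicit time dependence, the derivation is unchanged and gives

$$w_-[X]=w_0+\int\mathcal S_1\cdots\mathcal S_df_\tau\,d\tau,\qquad w_+[X]=w_0+\int\langle f_\tau\rangle\,d\tau .$$

Averaging $e^{-w_\pm[X]}$ over the free distribution of the retained modes defines potentials $W_\pm(x)$ with $W_-\le w\le W_+$.

*a. Convergence.* Suppose that $\|\nabla^2\phi\|\le\kappa$ in operator norm, that $|\nabla\phi|^2\le dF^2$, and that $\lambda\kappa\le2\pi^2m^2$. Take $K=0$, and let $b$ consist of the harmonics $|n|\le M$ of $h(\tau)=\langle\nabla\phi(X(\tau)+v)\rangle$. *Then*

$$W_+-W_-\le d\,\frac{(\lambda\kappa)^2}{4\pi^4m^4}\Big(3m+\frac{\lambda F^2}{\pi^2}\Big). \tag{17}$$

The width per atom thus falls as $M^{-3}$, for the liquid and for every basin.

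To see this, put $Q=\lambda^{-1}\int|\dot X|^2d\tau$ and $a=(\lambda\kappa)^2/(4\pi^4m^4)\le1$. We have $\sigma^2\le\lambda/(\pi^2m)$. The Poincaré inequality and Parseval's identity give, respectively,

$$\langle|r|^2\rangle\le d\kappa^2\sigma^2+|h-b|^2,\qquad\int|h-b|^2d\tau\le\frac{\kappa^2\lambda Q}{(2\pi m)^2}.$$

Equation (13), with $\nu_m-\kappa\ge\nu_m/2$, now yields $w_+[X]-w_-[X]\le a(dm+Q/4)$. Since $a\le1$, Jensen's inequality gives

$$W_+-W_-\le a\big(dm+\ln\langle e^{Q/4}\rangle_+\big),$$

where the average carries the weight $e^{-w_+[X]}$.

The force bound and Parseval's identity show that $w_+[X]$ differs from its value on the constant path by at most

$$\frac{F\sqrt{d\lambda Q}}{2\pi}\le\frac Q8+\frac{d\lambda F^2}{2\pi^2}.$$

In the free measure $Q$ is a chi-squared variable with $2Md$ degrees of freedom. Therefore

$$\langle e^{Q/4}\rangle_+\le e^{d\lambda F^2/\pi^2}\,\frac{\langle e^{3Q/8}\rangle_0}{\langle e^{-Q/8}\rangle_0}=e^{d\lambda F^2/\pi^2}\,5^{Md}.$$

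Equation (17) follows because $m+M\ln5\le3m$.

*b. Replica form.* Equation (14) becomes $1/\theta=2\sum_{n\ge m}(m^2+y)/(n^2+y)$. This is at least $P\equiv2M+3$ for $y\ge-1/4$, so all exponents may be set to $1/P$. The bound remains finite if $y<(M+\frac12)(M+\frac32)$, because $k\sigma^2\le2y/(M+\frac12)$ for $y\ge0$.

Choose $K$ and $b$ covariantly under shifts of $\tau$. The integral over $\tau$ is the average over $s$ of the $P$-point rule with nodes $s+j/P$. By convexity of the exponential and shift invariance of the free measure, replacing the integral by the rule with $s=0$ can only increase the average of $e^{-w_-[X]}$. Each node then contributes one factor $\langle e^{-f_{j/P}/P}\rangle$, and we obtain a lower bound with $P$ replicas.

Equation (16) applies with $\langle f\rangle$ averaged over $\tau$ and $f(v^{(1)})$ averaged over the replicas. The rate in Eq. (17) is proved only for the time-integrated form.

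### D. Specific heat and its jump

SWM extract slopes by fitting over temperature ranges below and above $T_g$. We likewise average over a window, from $T-\delta$ to $T+\delta$. Since $C_p=-T\,\partial^2G/\partial T^2$,

$$\bar C_p\equiv\frac{2G(T)-G(T+\delta)-G(T-\delta)}{A}=\frac1A\int_{-\delta}^{\delta}\frac{\delta-|s|}{T+s}\,C_p(T+s)\,ds . \tag{18}$$

Here $A=\int_{-\delta}^{\delta}(\delta-|s|)(T+s)^{-1}ds\ge\delta^2/T$ normalizes the weight.

Let $\hat C_p$ be the same difference formed from $G_-$. It is obtained by thermodynamic integration of the classical system over the window. The integration constant adds to $G_-$ a term linear in $T$, which cancels. Inserting $0\le G-G_-\le\Gamma$ in Eq. (18) gives

$$-e_\downarrow\le\bar C_p-\hat C_p\le e_\uparrow,\qquad e_\downarrow=\frac{\Gamma(T+\delta)+\Gamma(T-\delta)}A,\qquad e_\uparrow=\frac{2\Gamma(T)}A . \tag{19}$$

Apply this to the liquid and to the glass, each in its own window. *The exact quantum jump then satisfies*

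$$-e_\downarrow^{(l)}-e_\uparrow^{(g)}\le\Delta\bar C_p-\Delta\hat C_p\le e_\uparrow^{(l)}+e_\downarrow^{(g)} . \tag{20}$$

Each margin can be bounded by Eq. (16). The inequality is linear, so it also holds for an average over glass samples with fixed weights.

Suppose that Eq. (10) holds at all volumes, with $\eta$ and $\varepsilon$ evaluated at the lowest temperature used, and that both windows have the same ratio $\delta/T$. With the potentials of Sec. II B 3, Eqs. (11) and (20) give, per mole of atoms,

$$|\Delta\bar C_p-\Delta\hat C_p|\le4\varepsilon\,(T/\delta)^2R=O(\hbar^6). \tag{21}$$

## III. APPLICATION

### A. Solvable tests

*a. A mismatched reference.* Take a harmonic oscillator and deliberately choose $K=0$. At $x=0$, Eq. (6) reads

$$\frac{\pi^2}6\ln\Big(1+\frac{z^2}{\pi^2}\Big)\le\ln\frac{\sinh z}z\le\frac{z^2}6 .$$

At $z=1$ the three members are $0.1588$, $0.1614$, and $0.1667$. The classical lower bound on the same quantum correction is zero.

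*b. Cubic anharmonicity.* In one dimension and at leading order in $\hbar$, the nonconstant part of $f$ is $\phi'''(v^3-3\sigma^2v)/6$, with $\sigma^2=\lambda/12$. Its variance is $\phi'''^2\sigma^6/6$. The second cumulants of Eqs. (7) and (5) multiply half this variance by $\int(c/\sigma^2)^3d\tau=2/35$ and by $\theta=3/\pi^2$, respectively. Thus

$$w_+-w\simeq\frac{\lambda^3\phi'''^2}{362880},\qquad w_+-w_-\simeq\frac{\lambda^3\phi'''^2}{6912\pi^2}.$$

The Feynman–Kleinert potential itself errs at order $\hbar^6$. No lower bound paired with it can therefore improve the power of $\hbar$ in Eq. (11).

### B. Comparison with the phonon formula

The SWM method replaces the classical vibrational term $dk_B$ by the harmonic specific heat of the spectrum $g(\omega)$. Let $m_2(T)=\int\omega^2g(\omega)\,d\omega$. This equals the classical average of ${\rm Tr}\,\nabla^2E$. For a smooth potential at fixed volume, their formula expands as

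$$C_{\rm SWM}=C_{\rm cl}-\frac{\hbar^2m_2}{12k_BT^2}+O(\hbar^4).$$

The Wigner–Kirkwood expansion [20] adds $\hbar^2m_2/(24k_BT)$ to the classical free energy. Differentiating twice gives

$$C-C_{\rm SWM}=\frac{\hbar^2}{24k_B}\Big(\frac2T\frac{dm_2}{dT}-\frac{d^2m_2}{dT^2}\Big)+O(\hbar^4). \tag{22}$$

The same holds for a glass if the boundary of its basin is not visited appreciably.

A glass inherits the spectrum of the liquid from which it freezes, so the SWM phonon term is continuous at $T_g$ by construction. The derivatives in Eq. (22) are in general discontinuous there. A small jump in the phonon term is therefore not evidence that the quantum correction to $\Delta C_p$ is small.

A simple model shows that the correction can be substantial. Let each site have a classical label $s=0,1$, representing an intact or a broken hydrogen bond, with energy $\epsilon s$ and an oscillator of frequency $\Omega_s$. The label enters Eq. (6) as a parameter, like the volume, and is frozen in the glass. The bracket then has zero width, and the jump per site is

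$$\Delta C=k_B\beta^2\rho(1-\rho)(\epsilon+e_1-e_0)^2,\qquad \frac\rho{1-\rho}=e^{-\beta\epsilon}\frac{\sinh z_0}{\sinh z_1},$$

where $e_s=\frac12\hbar\Omega_s\coth z_s$.

The SWM formula gives $k_B\beta^2\rho_c(1-\rho_c)\epsilon^2$ instead, with $\rho_c/(1-\rho_c)=e^{-\beta\epsilon}\Omega_0/\Omega_1$. As illustrative values take $T=185$ K, $\epsilon=400\ {\rm cm}^{-1}$, and frequencies of $3300$ and $3500\ {\rm cm}^{-1}$. The exact jump is $0.30k_B$ and the SWM value is $0.37k_B$, although neither oscillator is thermally excited.

### C. Discussion

*a. Oxide glasses and glycerol.* Introduce a typical frequency $\omega$ and the anharmonicity $\alpha=t^2k_BT/\omega^6$. Equation (11) becomes

$$\varepsilon=\frac{\alpha(\beta\hbar\omega)^6}{384\pi^2(1-\eta)^3}.$$

Silica near $T_g$ has $\beta\hbar\omega\approx1$. Assume, for illustration, $\beta\hbar\omega=1$, $\alpha=1$, and $\omega_u\le\omega$ at the lowest temperature used. Then $\varepsilon<3\times10^{-4}$, and windows with $\delta=T/5$ fix the jump to within $0.03R$. The classical lower bound misses the free energy by about $k_BT/8$ per atom, some four hundred times more.

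Glycerol is harder. At $185$ K a stretching mode of $3300\ {\rm cm}^{-1}$ has $z=12.8$ and $y=16.7$. Equation (6) remains finite, but the three-replica form does not. The form of Sec. II C 2 is finite with $M=4$, that is, with eleven replicas. A useful error bar may require a larger $M$, which must be decided from Eq. (16).

*b. Scope.* The bounds control the quantum statistics of the nuclei for a given potential, cell, and basin. They do not cover errors of the density functional, finite cell size, or incomplete sampling, and they do not locate $T_g$. They apply to the window averages of Eq. (18). No simulation has been carried out, so no revised value of $\Delta C_p$ for glycerol is claimed.

## IV. SUMMARY

The Feynman–Kleinert bound has a converse, Eq. (6), in which the Gaussian average of the anharmonic remainder is replaced by exponential averages with optimal exponents. The converse holds at every configuration and temperature, and so applies equally to a liquid and to a glass. The two bounds coincide for harmonic forces and differ by $O(\hbar^6)$ per atom for smooth anharmonic forces. They can be narrowed further at the rate $M^{-3}$.

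The specific-heat jump is thereby enclosed between limits obtained from classical simulations, Eq. (20). The uncontrolled $O(\hbar^2)$ error of the total-energy method is replaced by a measurable error bar, which is $O(\hbar^6)$ under the conditions of Eq. (10).

## References

1. K. Shirai, K. Watanabe, and H. Momida, arXiv:2202.03650.
2. K. Shirai *et al.*, arXiv:2202.09088.
3. K. Shirai, arXiv:2508.20630.
4. D. Massa *et al.*, arXiv:2611.34156.
5. P. H. Berens, D. H. J. Mackay, G. M. White, and K. R. Wilson, J. Chem. Phys. **79**, 2375 (1983).
6. K.-T. Chan *et al.*, arXiv:2607.08957; M. Ceriotti, D. E. Manolopoulos, T. E. Markland, and M. Rossi, arXiv:2603.28588.
7. J. Shen *et al.*, arXiv:2602.18821.
8. For reviews see H. Leschke, arXiv:2506.16480, and A. Cuccoli, R. Giachetti, V. Tognetti, R. Vaia, and P. Verrucchi, J. Phys.: Condens. Matter **7**, 7891 (1995). A recent local-harmonic approximation is given by V. G. Sadhasivam, S. C. Althorpe, and V. Kapil, arXiv:2602.13006.
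9. R. Giachetti and V. Tognetti, Phys. Rev. Lett. **55**, 912 (1985).
10. R. P. Feynman and H. Kleinert, Phys. Rev. A **34**, 5080 (1986).
11. S. Golden, Phys. Rev. **137**, B1127 (1965); C. J. Thompson, J. Math. Phys. **6**, 1812 (1965); K. Symanzik, J. Math. Phys. **6**, 1155 (1965).
12. B. Reible, C. Hartmann, and L. Delle Site, arXiv:2111.10282.
13. H. J. Brascamp and E. H. Lieb, Adv. Math. **20**, 151 (1976).
14. W.-K. Chen, N. Dafnis, and G. Paouris, arXiv:1306.2410.
15. A. Klein, L. J. Landau, and D. S. Shucker, Ann. Probab. **10**, 702 (1982); see also M. Weber, arXiv:1810.04402.
16. P. Federbush, J. Math. Phys. **10**, 50 (1969); F. Guerra, L. Rosen, and B. Simon, Ann. Math. **101**, 111 (1975).
17. M. J. Gillan, J. Phys. C **20**, 3621 (1987).
18. M. Talagrand, Geom. Funct. Anal. **6**, 587 (1996).
19. J. D. Doll, R. D. Coalson, and D. L. Freeman, Phys. Rev. Lett. **55**, 1 (1985). The cubic asymptotic rate of the partial-averaging upper bound was found by C. Predescu, J. D. Doll, and D. L. Freeman, arXiv:cond-mat/0301525.
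20. E. Wigner, Phys. Rev. **40**, 749 (1932); J. G. Kirkwood, Phys. Rev. **44**, 31 (1933).
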